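\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\uk{{\underline{k}}}
\newcommand\uj{{\underline{j}}}
\newcommand\Eq{\mathrm{Eq}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title[A short proof of multi-bubble rigidity]{A short proof of multi-bubble rigidity for the energy-critical wave equation in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a solution of the five-dimensional focusing energy-critical wave equation which approaches a sum of ground states concentrating, at comparable scales, at distinct points. Jendrej, Zhang and Zhao proved that the scales are of order $t^{-2}$, that the remainder is $o(t^{-3})$, and that the rescaled parameters tend to a connected component of an explicit algebraic set.

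We give a short proof of this theorem, based on one almost monotone scalar quantity, an analogue of Sundman's function in celestial mechanics. An appendix deduces from the same estimates that the rescaled parameters converge to a single point.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the focusing wave equation with the energy-critical power in five space dimensions,
\begin{equation}\label{NLW}
\partial_t^2u=\Delta u+f(u),\qquad f(u):=|u|^{\frac43}u,\qquad (t,x)\in\RR\times\RR^5 .
\end{equation}
Solutions are taken in the usual well-posedness class (see \cite{KM}): $\vec u=(u,\partial_tu)$ is continuous with values in $\dot H^1\times L^2$, and $u\in L^{7/3}_{t,\mathrm{loc}}L^{14/3}_x$. They conserve the energy
\[
E(\vec u):=\int_{\RR^5}\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2-F(u)\Big)\dd x,\qquad F(u):=\frac3{10}|u|^{\frac{10}3}.
\]
For $\mu>0$ and $z\in\RR^5$, the rescalings which preserve the $\dot H^1$ and $L^2$ norms, and their generators, are
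\[
\phi_{\mu,z}:=\mu^{-\frac32}\phi\Big(\frac{\cdot-z}{\mu}\Big),\quad
\phi_{\underline{\mu,z}}:=\mu^{-1}\phi_{\mu,z},\quad
\Lambda:=\frac32+x\cdot\nabla,\quad \underline\Lambda:=\frac52+x\cdot\nabla .
\]
The ground state $W(x):=(1+|x|^2/15)^{-3/2}$ satisfies $\Delta W+f(W)=0$, so each \emph{bubble} $W_{\mu,z}$ is a stationary solution.

Kenig and Merle \cite{KM} identified $W$ as the threshold for scattering. Larger bounded solutions are expected to split into solitons and radiation. This is known for radial data \cite{DKM,JL23}, and along a sequence of times for general data \cite{DJKM}. One then asks which configurations of bubbles occur, and at which rates. In dimension five, a radial solution without radiation has at most one bubble \cite{Zh}. Without symmetry, Jendrej and Martel \cite{JM} found solutions concentrating at the rate $t^{-2}$ at any $K\geq2$ given points, and conjectured that no other rate is possible. See \cite{GJZ} for a construction in dimension four.

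Jendrej, Zhang and Zhao \cite{JZZ} proved the conjecture for bubbles of comparable sizes. Their setting is the following. Let $K\geq2$, let $z_1,\dots,z_K\in\RR^5$ be distinct, and suppose that
\begin{equation}\label{bub}
\Big\|u(t)-\sum_{k=1}^KW_{\mu_k(t),y_k(t)}\Big\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}\to0\qquad\text{as }t\to+\infty,
\end{equation}
where the continuous functions $\mu_k(t)>0$ and $y_k(t)\in\RR^5$ satisfy
\begin{equation}\label{asp}
\mu_k(t)\to0,\qquad \sup_{t\geq0}\frac{\mu_k(t)}{\mu_j(t)}<\infty,\qquad y_k(t)\to z_k\qquad(1\leq j,k\leq K).
\end{equation}
Our purpose is to give a simpler proof of their theorem.

\subsection{Main result}
Put
\[
m:=\|\Lambda W\|_{L^2}^2,\qquad \kappa:=\frac{3\cdot15^{3/2}}{2m}\int W^{\frac73},\qquad
G_k(\vec a):=\kappa\sum_{j\neq k}|z_j-z_k|^{-3}a_k^{\frac12}a_j^{\frac32}.
\]
(One has $\kappa=128\sqrt{15}/(7\pi)$, see \cite{JM}, but the value is not used.) The set denoted by $Eq(F)$ in \cite{JZZ} is
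\[
\Eq:=\big\{(\vec a,\vec c)\in(0,\infty)^{2K}:\ c_k=2a_k\text{ and }3c_k=G_k(\vec a)\text{ for all }k\big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{JZZ}}]\label{main}
Let $\vec u$ be a solution of \eqref{NLW} on $[0,+\infty)$ for which \eqref{bub} and \eqref{asp} hold. There are constants $C_1,C_2>0$ and $C^1$ functions $\lambda_k,b_k,x_k$, defined for large $t$, such that
\begin{equation}\label{main1}
C_1\leq t^2\lambda_k(t)\leq C_2,\qquad C_1\leq t^3b_k(t)\leq C_2,\qquad |x_k(t)-z_k|=o(t^{-2}),
\end{equation}
\begin{equation}\label{main2}
\Big\|u(t)-\sum_kW_{\lambda_k,x_k}\Big\|_{\dot H^1}+\Big\|\partial_tu(t)-\sum_kb_k(\Lambda W)_{\underline{\lambda_k,x_k}}\Big\|_{L^2}=o(t^{-3}).
\end{equation}
The set $\Eq$ is not empty, and the distance from $(t^2\vec\lambda(t),t^3\vec b(t))$ to one of its connected components tends to zero.
\end{theorem}

\begin{remark}
Apart from the local theory of \eqref{NLW} and textbook analysis, the proof uses only the classical spectral facts stated in Section~\ref{s:L}. No result of \cite{JZZ} is used.
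\end{remark}

\begin{remark}
Our $\lambda_k$ and $x_k$ are fixed by the same orthogonality conditions as in \cite{JZZ}. There, $\vec b$ is defined by projecting $\partial_tu$ orthogonally on the span of the functions $(\Lambda W)_{\underline{\lambda_k,x_k}}$. Their Gram matrix is $m\,\mathrm{Id}+O(t^{-2})$ by \eqref{tails}, so that choice differs from ours, \eqref{defb}, by $O(t^{-5})$. The theorem therefore holds for both choices.
\end{remark}

\begin{remark}
The set $\Eq$ can contain a closed curve \cite[Proposition A.2]{JZZ}, and it is conjectured in \cite[Remark 1.7]{JZZ} that some solutions drift along such a curve forever. In Appendix~\ref{app} we show that this does not happen. The appendix is not needed for Theorem~\ref{main}.
\end{remark}

\subsection{Strategy of the proof}
Formally, the scales obey Newton's law $m\vec\lambda''=\nabla V(\vec\lambda)$ with zero energy, for a function $V$ homogeneous of degree three \cite{JM}. The resemblance to total collision in the $n$-body problem is noted in \cite[Remark 1.8]{JZZ}. We apply Sundman's method for total collisions \cite{Su,Wi} directly to the wave equation.

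\textbf{Step 1: Modulation and energy} (Sections \ref{s:pre}--\ref{s:en}). This part is standard and follows the set-up of \cite{JM,JZZ}. Only one interaction integral has to be evaluated, since the interaction energy follows from it by integration in the scale.

\textbf{Step 2: The exponential directions} (Section \ref{s:exp}). Two sign arguments bound the stable and unstable components by $|\vec\lambda(t)|^2$. This is the invariant cone method of hyperbolic dynamics; for related arguments near multi-solitons, see \cite{Je,CMY}. Since the bound is pointwise in time, the running suprema and the monotonicity of the scales in \cite[Sections 6 and 7.1]{JZZ} are not needed. It also gains a power of $|\vec\lambda|$, which makes the later errors integrable.

\textbf{Step 3: One virial inequality} (Section \ref{s:vir}). We define a moment of inertia $I\approx\frac m2|\vec\lambda|^2$ and a virial $J\approx-I'$, and prove a Lagrange--Jacobi inequality for them. Corrections of the kind contained in $I$ and $J$ go back to \cite{RS,J17,JL18}, and sums of products of scales and momenta appear in \cite{JL23}. In \cite{JZZ}, each parameter is corrected separately, using a truncation of $\underline\Lambda$ by an almost convex weight and a localized coercivity estimate. We truncate $\Lambda$ instead, with one fixed cut-off. The terms which would call for coercivity then form an exact divergence.

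\textbf{Step 4: Sundman's function} (Sections \ref{s:ord} and \ref{s:lim}). The function $S=JI^{-5/4}$ decreases up to an integrable error. In other words $I^{-1/4}$ is almost concave, as in Levine's blow-up argument \cite{Le}. The idea of comparing a virial inequality with the energy to show that the remainder is negligible is due to \cite{JZZ}. The dissipation of $S$ controls both the remainder and the angular velocity of $\vec\lambda$, so it also gives $\vec b=2\vec\lambda/t+o(t^{-3})$. The equations of $\Eq$ then follow by one integration. This replaces the argument by chain transitivity and Sard's theorem in \cite[Section 8]{JZZ}.

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the $L^2$ pairing. The letters $c,C$ denote positive constants independent of $t$. The relation $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Statements about functions of $t$ are meant for $t$ large.

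Given scales $\vec\lambda=(\lambda_1,\dots,\lambda_K)$ and centers $x_1,\dots,x_K$, we let $\lambda:=|\vec\lambda|$ be the Euclidean norm. For a fixed profile $\phi$ we abbreviate $\phi_k:=\phi_{\lambda_k,x_k}$ and $\phi_\uk:=\lambda_k^{-1}\phi_k$. We set
\[
U:=\sum_kW_k,\qquad h:=\Delta U+f(U)=f(U)-\sum_kf(W_k),
\]
\[
V:=\frac23m\kappa\sum_{j<k}|x_j-x_k|^{-3}(\lambda_j\lambda_k)^{\frac32},\qquad\text{so that}\quad\sum_k\lambda_k\partial_{\lambda_k}V=3V.
\]
Finally, $d:=\frac14\min_{j\neq k}|z_j-z_k|$, and $B_k$ is the open ball of center $x_k$ and radius $d$.

\section{Preliminaries}\label{s:pre}
In this section the parameters are arbitrary, subject to $|x_k-z_k|\leq d$, $\lambda_k\sim\lambda$ and $\lambda$ small. The balls $B_k$ are then disjoint, and $V\sim\lambda^3$ because $K\geq2$.

\subsection{The linearized operator}\label{s:L}
Let $L:=-\Delta-f'(W)$. We use the following facts, see \cite[Appendix D]{Rey} and \cite[Section 2.1]{JM}. The kernel of $L$ in $\dot H^1$ is spanned by
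\[
\Theta^0:=\Lambda W,\qquad\Theta^i:=\partial_iW\quad(1\leq i\leq5).
\]
There are $\nu>0$ and a smooth function $Y>0$, decaying exponentially together with its derivatives, such that $LY=-\nu^2Y$. In particular $\la Y,\Theta^i\ra=0$. If $\phi\in\dot H^1$ and $\la Y,\phi\ra=0$, then $\la L\phi,\phi\ra\geq0$, with equality only for $\phi\in\ker L$.

Put $Z^0:=-\Delta\Lambda W$ and $Z^i:=\partial_iW$ for $1\leq i\leq5$. By parity, the matrix $\la Z^i,\Theta^l\ra$ is diagonal, with positive entries $\gamma_0$ and $\gamma_1=\dots=\gamma_5=\|\partial_1W\|_{L^2}^2$. The functions $\Theta^i,Z^i,Y$ and their images by $\underline\Lambda$ and $\nabla$ are $O(W)$. For $Z^i$ and $Y$ they are even $O(W^{4/3})$, and so belong to $L^{10/7}$. By the Sobolev inequality,
\[
|\la\lambda_k^{-2}\phi_k,g\ra|\lesssim\|\phi\|_{L^{10/7}}\|g\|_{\dot H^1}.
\]

\subsection{Interaction integrals}
We have
\begin{equation}\label{Wk}
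W_k(x)=(15\lambda_k)^{\frac32}\big(15\lambda_k^2+|x-x_k|^2\big)^{-\frac32}.
\end{equation}
Hence $W_k+|x-x_k||\nabla W_k|\lesssim\lambda^{3/2}|x-x_k|^{-3}$. Integrating this bound, we get for $j\neq k$ and for $\Omega=\{|x-x_k|\geq r\}$, with $r>0$ fixed,
\begin{equation}\label{tails}
\begin{gathered}
\la W_\uj,W_\uk\ra\lesssim\lambda,\qquad \|W_k\|_{L^{10/7}(B_k)}\lesssim\lambda^{\frac32},\\
\|W_k\|_{L^2(\Omega)}+\|W_k\|_{L^{10/3}(\Omega)}+\|\nabla W_k\|_{L^2(\Omega)}\lesssim\lambda^{\frac32}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:int}
For every $k$,
\begin{gather}
\|h\|_{L^{10/7}}+\|(f'(U)-f'(W_k))W_k\|_{L^{10/7}}\lesssim\lambda^3,\qquad\|h\|_{L^2(B_k)}\lesssim\lambda^2,\label{hbound}\\
\la h,(\Lambda W)_k\ra=-\lambda_k\partial_{\lambda_k}V+O(\lambda^4),\label{force}\\
E(U,0)=KE(W,0)-V+O(\lambda^4).\label{EU}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{hbound}.} All the terms of $h=\frac37\sum_k(f'(U)-f'(W_k))W_k$ are nonnegative, so it is enough to estimate $h$. Expanding $f(U)$ at each point around the largest bubble gives $h\lesssim\sum_k\sum_{j\neq k}W_k^{4/3}W_j$. On $B_k$ we have $W_j\lesssim\lambda^{3/2}$, and $\|W_k^{4/3}\|_{L^{10/7}}\lesssim\lambda^{3/2}$ by scaling. Outside $B_k$ we have $W_k^{4/3}W_j\lesssim\lambda^{7/2}(1+|x|)^{-4}|x-x_j|^{-3}$. This proves the first bound.

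On $B_k$ we have $U-W_k\lesssim\lambda^{3/2}\lesssim W_k$, so Taylor's formula gives
\begin{equation}\label{hloc}
h=f'(W_k)(U-W_k)+O\big(\lambda^3W_k^{\frac13}\big)=O\big(\lambda^{\frac32}W_k^{\frac43}\big)\qquad\text{on }B_k.
\end{equation}
The second bound follows, since $\|W_k^{4/3}\|_{L^2}\lesssim\lambda^{1/2}$.

\emph{Proof of \eqref{force}.} By \eqref{tails} and \eqref{hbound}, the complement of $B_k$ contributes $O(\lambda^{9/2})$. On $B_k$, formula \eqref{Wk} gives
\[
U-W_k=w+O\big(\lambda^{\frac32}(\lambda+|x-x_k|)\big),\qquad w:=\sum_{j\neq k}(15\lambda_j)^{\frac32}|x_j-x_k|^{-3}.
\]
By \eqref{hloc}, the contribution of $B_k$ thus differs from $w\int_{\RR^5}f'(W_k)(\Lambda W)_k$ by at most a constant times
\[
\lambda^3\int_{B_k}W_k^{\frac43}+\lambda^{\frac32}\int_{\RR^5}(\lambda+|x-x_k|)W_k^{\frac73}\lesssim\lambda^4.
\]
Since $f'(W)\Lambda W=(\frac72+x\cdot\nabla)f(W)$, the main term equals $-\frac32w\lambda_k^{3/2}\int W^{7/3}$, which is $-\lambda_k\partial_{\lambda_k}V$.

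\emph{Proof of \eqref{EU}.} For $0<s\leq1$, let $U_s$ have the same centers as $U$ and the scales $s\vec\lambda$. The differential of $E(\cdot,0)$ at $U$ is $-h$, and $\lambda_k\partial_{\lambda_k}U=-(\Lambda W)_k$. Summing \eqref{force} over $k$, for the scales $s\vec\lambda$, we get
\[
s\,\partial_sE(U_s,0)=-3s^3V+O(s^4\lambda^4).
\]
By \eqref{tails}, $E(U_s,0)\to KE(W,0)$ as $s\to0$. It remains to integrate in $s$.
\end{proof}

\subsection{Coercivity}
Let $Q(g):=\int(|\nabla g|^2-f'(U)g^2)$. We shall impose the conditions
\begin{equation}\label{orth}
\la Z^i_k,g\ra=0\qquad(0\leq i\leq5,\ 1\leq k\leq K).
\end{equation}
The next lemma is a special case of \cite[Lemma 10]{JM}. We include the usual compactness proof.

\begin{lemma}\label{l:coer}
If $\lambda$ is small enough and $g\in\dot H^1$ satisfies \eqref{orth}, then
\[
Q(g)\geq c\|g\|_{\dot H^1}^2-C\sum_k\la\lambda_k^{-2}Y_k,g\ra^2.
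\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of parameters and of functions satisfying \eqref{orth} along which $\lambda\to0$, $\|g\|_{\dot H^1}=1$, $\la\lambda_k^{-2}Y_k,g\ra\to0$ and $\limsup Q(g)\leq0$. After extraction, $\lambda_k^{3/2}g(x_k+\lambda_k\cdot)$ converges weakly in $\dot H^1$ to some $\phi^k$ orthogonal to $Y$ and to the $Z^i$. The balls $B_k$ are disjoint, so $\sum_k\|\phi^k\|_{\dot H^1}^2\leq1$. By \eqref{tails}, $f'(U)-\sum_kf'(W_k)\to0$ in $L^{5/2}$. Rellich's theorem then gives
\[
0\geq\lim Q(g)=\Big(1-\sum_k\|\phi^k\|_{\dot H^1}^2\Big)+\sum_k\la L\phi^k,\phi^k\ra.
\]
Each term on the right is nonnegative, hence zero. Thus $\phi^k\in\ker L$, and orthogonality to the $Z^i$ forces $\phi^k=0$. The first term is then $1$, a contradiction.
\end{proof}

\section{Modulation near a sum of bubbles}\label{s:mod}
From now on $\vec u$ is as in Theorem~\ref{main}.

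\begin{lemma}\label{l:mod}
There are $C^1$ functions $\lambda_k(t)>0$ and $x_k(t)$ such that $g:=u-U$ satisfies \eqref{orth}, $\lambda_k\sim\lambda$, and $\|g\|_{\dot H^1}+\lambda+|x_k-z_k|\to0$.
\end{lemma}

\begin{proof}
For small $\sigma\in\RR^{6K}$, set $\lambda_k=\mu_k(1+\sigma_k^0)$, $x_k=y_k+\mu_k(\sigma_k^1,\dots,\sigma_k^5)$ and
\[
\mathcal G_k^i(t,\sigma):=\gamma_i^{-1}\la\lambda_k^{-2}Z_k^i,u(t)-U\ra.
\]
By \eqref{bub}, $\|u(t)-U\|_{\dot H^1}\leq C|\sigma|+o(1)$ and $\mathcal G(t,0)\to0$. Since $\partial_{\sigma_j^l}U=-(\mu_j/\lambda_j)\Theta_j^l$, the first bound in \eqref{tails} gives $\partial_\sigma\mathcal G=\mathrm{Id}+O(|\sigma|)+o(1)$. For large $t$, the map $\sigma\mapsto\sigma-\mathcal G(t,\sigma)$ is therefore a $\frac12$-contraction of a fixed small closed ball. Its fixed point is continuous in $t$ and tends to zero. As a function of $t$, the scales and the centers, $\mathcal G$ is $C^1$, because $\partial_tu$ is continuous in $L^2$ and $Z^i\in L^2$. Hence $\lambda_k$ and $x_k$ are $C^1$ by the implicit function theorem.
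\end{proof}

We define
\begin{equation}\label{defb}
b_k:=\frac1m\la\partial_tu,(\Lambda W)_\uk\ra,\qquad\dot g:=\partial_tu-\sum_kb_k(\Lambda W)_\uk,\qquad\|\vec g\|^2:=\|g\|_{\dot H^1}^2+\|\dot g\|_{L^2}^2.
\end{equation}
Here the dot is only a label. The unstable and stable components are
\[
a_k^\pm:=\nu p_k\pm q_k,\qquad\text{where}\quad p_k:=\la\lambda_k^{-2}Y_k,g\ra,\quad q_k:=\la\partial_tu,Y_\uk\ra.
\]
The quantities $b_k$, $\|\vec g\|$ and $a_k^\pm$ are all $O(\delta)$, where
\[
\delta:=\|\partial_tu\|_{L^2}+\|g\|_{\dot H^1}+\lambda^{\frac32}\to0.
\]
With $N:=f(U+g)-f(U)-f'(U)g$, equation \eqref{NLW} reads
\begin{equation}\label{eqg}
\partial_t^2u=\Delta g+f'(U)g+N+h,\qquad\|N\|_{L^{10/7}}\lesssim\|g\|_{\dot H^1}^2.
\end{equation}
Since $\partial_t^2u$ is continuous in $\dot H^{-1}$, the functions $b_k$ and $a_k^\pm$ are $C^1$. For $\phi\in\{\Lambda W,Y\}$, \eqref{eqg} and \eqref{hbound} give
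\begin{equation}\label{proj}
\la\partial_t^2u,\phi_k\ra=-\la\lambda_k^{-2}(L\phi)_k,g\ra+\la N+h,\phi_k\ra+O(\lambda^3\|g\|_{\dot H^1}).
\end{equation}

\begin{proposition}[Modulation equations]
For every $k$,
\begin{gather}
|\lambda_k'|+|x_k'|\lesssim\delta,\qquad\big|\gamma_1x_k'+\la\partial_tu,(\nabla W)_\uk\ra\big|\lesssim\lambda\delta+\delta^2,\label{m1}\\
|\lambda_k'+b_k|+|x_k'|\lesssim\|\vec g\|+\lambda\delta,\label{m2}\\
\lambda_k|mb_k'+\partial_{\lambda_k}V|\lesssim\delta(\|\vec g\|+\lambda\delta),\label{m3}\\
|\lambda_k(a_k^\pm)'\mp\nu a_k^\pm|\lesssim\lambda\delta+\delta^2.\label{m4}
\end{gather}
\end{proposition}

\begin{proof}
Write $(v_k^0,\dots,v_k^5):=(\lambda_k',x_k')$. Then
\begin{equation}\label{dt}
\partial_tg=\partial_tu+\sum_{j,l}v_j^l\Theta^l_\uj,\qquad\lambda_k\partial_t\phi_\uk=-(\lambda_k'\underline\Lambda\phi+x_k'\cdot\nabla\phi)_\uk.
\end{equation}
Differentiating $\la Z^i_\uk,g\ra=0$ and using \eqref{tails}, we find
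\[
\gamma_iv_k^i=-\la\partial_tu,Z^i_\uk\ra+O\big((\lambda+\|g\|_{\dot H^1})|v|\big).
\]
This gives \eqref{m1}. It also gives \eqref{m2}, because \eqref{tails} shows that
\begin{equation}\label{test}
\la\partial_tu,\phi_\uk\ra=b_k\la\Lambda W,\phi\ra+O(\|\vec g\|+\lambda\delta)\qquad\text{whenever }|\phi|\lesssim W.
\end{equation}
Next, for $\phi\in\{\Lambda W,Y\}$,
\[
\lambda_k\frac{\mathrm d}{\mathrm dt}\la\partial_tu,\phi_\uk\ra=\la\partial_t^2u,\phi_k\ra-\big\la\partial_tu,(\lambda_k'\underline\Lambda\phi+x_k'\cdot\nabla\phi)_\uk\big\ra.
\]
If $\phi=\Lambda W$, then $L\phi=0$, and $\underline\Lambda\phi$ and $\nabla\phi$ are orthogonal to $\Lambda W$. So \eqref{m3} follows from \eqref{proj}, \eqref{force} and \eqref{test}. If $\phi=Y$, we get $\lambda_kq_k'=\nu^2p_k+O(\delta^2)$. Finally, \eqref{dt}, \eqref{tails} and $\la Y,\Theta^l\ra=0$ give $\lambda_kp_k'=q_k+O(\lambda\delta+\delta^2)$. The last two relations yield \eqref{m4}.
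\end{proof}

\section{The energy inequality}\label{s:en}
Put $A_\pm:=\sum_k(a_k^\pm)^2$ and $\Sigma:=A_++A_-+\lambda^4$. Note that $0<\Sigma\to0$.

\begin{lemma}
We have
\begin{equation}\label{en0}
\|\partial_tu\|_{L^2}^2+c\|g\|_{\dot H^1}^2\leq2V+C\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{EU},
\[
E(\vec u)-KE(W,0)=\tfrac12\|\partial_tu\|_{L^2}^2-V-\la h,g\ra+\tfrac12Q(g)+O\big(\lambda^4+\|g\|_{\dot H^1}^3\big).
\]
The left side is constant and the right side tends to zero, so both vanish. By \eqref{hbound}, $|\la h,g\ra|\lesssim\lambda^4+\lambda^2\|g\|_{\dot H^1}^2$. We conclude by Lemma~\ref{l:coer}, since $2\nu p_k=a_k^++a_k^-$.
\end{proof}

\section{The stable and unstable directions}\label{s:exp}

\begin{proposition}\label{p:exp}
We have $A_++A_-\leq3\lambda^4$. Consequently, for some $c_0>0$,
\begin{equation}\label{en}
\delta\lesssim\lambda^{\frac32},\qquad c_0\|\vec g\|^2\leq2V-m|\vec b|^2+C\lambda^4.
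\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda\leq\Sigma^{1/4}$, \eqref{en0} gives $\delta\lesssim\Sigma^{3/8}$, and so $\lambda\delta+\delta^2=o(\Sigma^{1/2})$. From \eqref{m4}, \eqref{m1} and $\lambda_k\leq\lambda\lesssim\lambda_k$ we deduce
\[
\lambda A_+'\geq2\nu A_+-o(\Sigma),\qquad\lambda A_-'\leq-2\nu A_-+o(\Sigma),\qquad\lambda\,(\lambda^4)'=o(\Sigma).
\]

Let $\Phi:=A_+-A_--\lambda^4$. At any large time at which $\Phi\geq0$, we have $\Sigma\leq2A_+$, and hence $\Phi'>0$. After such a time $\Phi$ would be positive and increasing, whereas $\Phi\to0$. Therefore $A_+<A_-+\lambda^4$ for all large $t$.

Now let $\Psi:=A_--\lambda^4$. At any large time at which $\Psi\geq0$, we have $\Sigma\leq4A_-$, and hence $\lambda A_-'\leq-\nu A_-$ and $\Psi'<0$. So once $\Psi$ is negative, it stays negative. If it never became negative, we would have
\[
|(\log\lambda)'|\lesssim\frac\delta\lambda\lesssim\frac{A_-^{3/8}}\lambda\lesssim-\big(A_-^{3/8}\big)'
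\]
for all large $t$. Then $\log\lambda$ would be bounded, which contradicts $\lambda\to0$. Thus $A_-<\lambda^4$ and $A_+<2\lambda^4$ for all large $t$.

Now \eqref{en0} gives $\delta\lesssim\lambda^{3/2}$. It also gives the second part of \eqref{en}, because $\|\partial_tu\|_{L^2}^2=m|\vec b|^2+\|\dot g\|_{L^2}^2+O(\lambda|\vec b|^2)$ by \eqref{defb} and \eqref{tails}.
\end{proof}

In what follows we use without comment that $\|\partial_tu\|_{L^2}$, $\|\vec g\|$, $b_k$, $\lambda_k'$ and $x_k'$ are $O(\lambda^{3/2})$.

\section{The virial inequality}\label{s:vir}
Let $\varepsilon>0$ be a small constant, to be fixed below. Take a smooth function $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$, with $0\leq\chi_0'\leq1$, and put $\chi(\xi):=\chi_0(\varepsilon\log(d/|\xi|))$. Then $\chi$ is supported in $\{|\xi|<d\}$, equals $1$ near the origin, and satisfies
\[
0\leq\chi\leq1,\qquad|\xi||\nabla\chi(\xi)|\leq\varepsilon.
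\]
With $\Lambda_k:=\frac32+(x-x_k)\cdot\nabla$, we define $I:=\sum_kI_k$ and $J:=\sum_kJ_k$, where
\begin{align*}
I_k&:=\frac m2\lambda_k^2-\big\la g,\chi(\cdot-x_k)(\Lambda W)_k\big\ra,\\
J_k&:=\big\la\partial_tu,(\Lambda W)_k+\chi(\cdot-x_k)\Lambda_kg\big\ra.
\end{align*}

\begin{proposition}\label{p:vir}
For a suitable $\varepsilon>0$, the functions $I$ and $J$ are locally absolutely continuous and satisfy
\begin{gather}
I=\frac m2\lambda^2+O(\lambda^3),\qquad J=m\,\vec b\cdot\vec\lambda+O(\lambda^3),\qquad I'=-J+O(\lambda^3),\label{IJ}\\
-J'\geq\frac32m|\vec b|^2+2V-C\lambda^{\frac72}\qquad\text{almost everywhere.}\label{LJ}
\end{gather}
\end{proposition}

\begin{proof}
Fix $k$, and write $\xi:=x-x_k(t)$ and $\chi:=\chi(\xi)$. Constants may depend on $\varepsilon$, with the exception of $C_0$.

\emph{Proof of \eqref{IJ}.} Hardy's inequality gives $\|\chi\Lambda_kg\|_{L^2}\lesssim\|g\|_{\dot H^1}$, so $J_k=m\lambda_kb_k+O(\lambda^3)$. The function $\psi:=\chi(\Lambda W)_k$ is supported in $B_k$, and $|\psi|+|\partial_t\psi|\lesssim W_k$. By \eqref{tails}, both $\la g,\psi\ra$ and $\la g,\partial_t\psi\ra$ are $O(\lambda^3)$. By \eqref{tails} and \eqref{dt},
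\[
\la\partial_tg,\psi\ra=\la\partial_tg,(\Lambda W)_k\ra+O(\lambda^3)=m\lambda_k(b_k+\lambda_k')+O(\lambda^3).
\]
Thus $I_k'=-m\lambda_kb_k+O(\lambda^3)$, and \eqref{IJ} follows.

\emph{Proof of \eqref{LJ}.} The multiplier in $J_k$ is
\[
M:=(\Lambda W)_k+\chi\Lambda_kg=\chi\Lambda_ku+R,\qquad R:=(\Lambda W)_k-\chi\Lambda_kU.
\]
In $R=(1-\chi)(\Lambda W)_k-\chi\Lambda_k(U-W_k)$, every bubble is evaluated at a distance $\gtrsim1$ from its center. So \eqref{Wk} gives
\begin{equation}\label{R}
|R|\lesssim\lambda^{\frac32}(1+|x|)^{-3},\qquad|\partial_tR|\lesssim\lambda^2(1+|x|)^{-3}.
\end{equation}
We estimate the two terms of $J_k'=\la\partial_t^2u,M\ra+\la\partial_tu,\partial_tM\ra$ in turn. The pairings $\la\Delta g,\chi\Lambda_kg\ra$ and $\la\partial_tu,\chi\Lambda_k\partial_tu\ra$ which occur in them make sense in the energy space only after the integrations by parts below. To justify these, mollify $u$ in $x$ without changing the parameters, and pass to the limit in the time-integrated identity, using $f(u)\in L^1_{t,\mathrm{loc}}L^2_x$. This also shows that $J_k$ is locally absolutely continuous.

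\textbf{The first term.} By \eqref{proj}, \eqref{force} and \eqref{R},
\[
\la\partial_t^2u,(\Lambda W)_k\ra=-\lambda_k\partial_{\lambda_k}V+\la N,\chi\Lambda_kU\ra+O(\lambda^4).
\]
By \eqref{hbound}, $\la h,\chi\Lambda_kg\ra=O(\lambda^{7/2})$. Hence \eqref{eqg} gives
\begin{gather*}
\la\partial_t^2u,M\ra=-\lambda_k\partial_{\lambda_k}V+\int\chi\,T+O(\lambda^{\frac72}),\\
T:=\big(\Delta g+f(U+g)-f(U)\big)\Lambda_kg+N\Lambda_kU.
\end{gather*}
The expression $\Gamma:=F(U+g)-F(U)-f(U)g$ is homogeneous of degree $\frac{10}3$ in $(U,g)$, with $\partial_g\Gamma=f(U+g)-f(U)$ and $\partial_U\Gamma=N$. By Euler's relation, $\partial_g\Gamma\,\Lambda_kg+\partial_U\Gamma\,\Lambda_kU=5\Gamma+\xi\cdot\nabla\Gamma$. Together with Pohozaev's identity for $\Delta g\,\Lambda_kg$, this shows that
\[
T=\operatorname{div}\Big(\Lambda_kg\,\nabla g-\tfrac12|\nabla g|^2\xi+\Gamma\xi\Big).
\]
We integrate by parts, and use $|\nabla\chi|\leq\varepsilon/|\xi|$, Hardy's inequality and $\|\Gamma\|_{L^1}\lesssim\|g\|_{\dot H^1}^2$. For some $C_0\geq1$ independent of $\varepsilon$, we obtain
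\begin{equation}\label{first}
\la\partial_t^2u,M\ra\leq-\lambda_k\partial_{\lambda_k}V+C_0\varepsilon\|g\|_{\dot H^1}^2+C\lambda^{\frac72}.
\end{equation}

\textbf{The second term.} We have
\[
\partial_tM=\chi\Lambda_k\partial_tu-x_k'\cdot(\chi\nabla u+\Lambda_ku\,\nabla\chi)+\partial_tR.
\]
By \eqref{tails}, the expression in parentheses equals $(\nabla W)_\uk+O(\lambda^{3/2})$ in $L^2$. Integrating by parts, and using \eqref{m1} and \eqref{R}, we get
\[
\la\partial_tu,\partial_tM\ra=-\int\Big(\chi+\frac12\xi\cdot\nabla\chi\Big)(\partial_tu)^2+\frac1{\gamma_1}\big|\la\partial_tu,(\nabla W)_\uk\ra\big|^2+O(\lambda^{\frac72}).
\]
The six functions $\Theta^i_\uk$ are orthogonal in $L^2$, and $\la\chi\partial_tu,\Theta^i_\uk\ra=\la\partial_tu,\Theta^i_\uk\ra+O(\lambda^2)$ by \eqref{tails}. Bessel's inequality therefore gives
\[
\int\chi(\partial_tu)^2\geq\|\chi\partial_tu\|_{L^2}^2\geq mb_k^2+\frac1{\gamma_1}\big|\la\partial_tu,(\nabla W)_\uk\ra\big|^2-C\lambda^{\frac72}.
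\]
On the support of $\nabla\chi$ we have $\partial_tu=\dot g+O(\lambda^2)$. It follows that
\begin{equation}\label{second}
\la\partial_tu,\partial_tM\ra\leq-mb_k^2+\varepsilon\|\dot g\|_{L^2}^2+C\lambda^{\frac72}.
\end{equation}

Adding \eqref{first} and \eqref{second} and summing over $k$, we arrive at
\[
-J'\geq m|\vec b|^2+3V-KC_0\varepsilon\|\vec g\|^2-C\lambda^{\frac72}.
\]
We fix $\varepsilon:=c_0/(2KC_0)$. Then $KC_0\varepsilon\|\vec g\|^2\leq V-\frac m2|\vec b|^2+C\lambda^4$ by \eqref{en}, and \eqref{LJ} follows.
\end{proof}

\section{Size of the parameters and of the remainder}\label{s:ord}
The rest of the proof deals only with functions of $t$. Define
\[
S:=JI^{-\frac54}.
\]

\begin{proposition}\label{p:ord}
The estimates \eqref{main1} and \eqref{main2} hold. Moreover, $t^2\lambda$ has a positive limit, and
\begin{equation}\label{radial}
\vec b=\frac2t\vec\lambda+o(t^{-3}).
\end{equation}
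\end{proposition}

\begin{proof}
\textbf{Step 1: The rate.} By \eqref{IJ}, $|J|\lesssim\lambda^{5/2}$. By \eqref{LJ}, $-J'\gtrsim\lambda^3\gtrsim|(\lambda^{5/2})'|$, and integration over $[t,\infty)$ gives $J\gtrsim\lambda^{5/2}$. Hence $S\sim1$. By \eqref{IJ} again,
\begin{equation}\label{Iprime}
\big(I^{-\frac14}\big)'=\tfrac14S+O(\lambda^{\frac12}).
\end{equation}
Therefore $I^{-1/4}\sim t$, that is, $\lambda\sim t^{-2}$.

\textbf{Step 2: Almost monotonicity of $S$.} Let $b^\perp$ be the component of $\vec b$ orthogonal to $\vec\lambda$. From \eqref{IJ} we get
\begin{equation}\label{CS}
\frac{J^2}{2I}=m|\vec b|^2-m|b^\perp|^2+O(t^{-7}).
\end{equation}
If $C_*$ is a large enough constant, \eqref{en} and \eqref{CS} show that
\begin{equation}\label{D}
D:=2V-\frac{J^2}{2I}+C_*t^{-7}\gtrsim\|\vec g\|^2+|b^\perp|^2+t^{-7}.
\end{equation}
On the other hand, by \eqref{IJ}, \eqref{LJ} and \eqref{CS},
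\[
-I^{\frac54}S'=-J'-\frac{5J^2}{4I}+O(t^{-7})\geq\frac{3J^2}{4I}+2V-\frac{5J^2}{4I}+O(t^{-7})=D+O(t^{-7}).
\]
Since $I^{5/4}\sim t^{-5}$, there is a constant $C^*$ such that
\begin{equation}\label{mono}
\Big(S+\frac{C^*}t\Big)'\leq-c\,t^5D\leq0.
\end{equation}
As $S\sim1$, it follows that $S$ has a limit $S_\infty>0$ and that $\int^\infty t^5D\dd t<\infty$. By \eqref{Iprime}, $tI^{1/4}\to4/S_\infty$. Thus $t^2\lambda$ has a positive limit, $tJ/I=StI^{1/4}\to4$, and $t^6J^2/(2I)$ has a finite limit $\ell$.

\textbf{Step 3: The remainder.} Let $H:=2t^6V-\ell$, so that $H=t^6D+o(1)$. By Step 2, $\int_t^{2t}|H(s)|\frac{\mathrm ds}s\to0$. Also $|H'|\lesssim1/t$, because $\lambda_k'$ and $x_k'$ are $O(t^{-3})$. So $H$ is a Lipschitz function of $\log t$, and the decay of these integrals forces $H\to0$. Hence $D=o(t^{-6})$, and \eqref{D} gives
\[
\|\vec g\|+|b^\perp|=o(t^{-3}).
\]
This contains \eqref{main2}. It also gives \eqref{radial}, since
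\[
\frac{\vec b\cdot\vec\lambda}{\lambda^2}=\frac J{2I}+O(\lambda)=\frac{2+o(1)}t.
\]
In particular $b_k\sim t^{-3}$. Finally, $x_k'=o(t^{-3})$ by \eqref{m2}, and integration over $[t,\infty)$ gives $x_k-z_k=o(t^{-2})$.
\end{proof}

\section{The limiting algebraic system}\label{s:lim}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\vec\alpha:=t^2\vec\lambda$ and $\vec\beta:=t^3\vec b$. By Proposition~\ref{p:ord}, the curve $(\vec\alpha,\vec\beta)$ stays in a compact subset of $(0,\infty)^{2K}$, and $\vec\beta-2\vec\alpha\to0$. Since $\|\vec g\|=o(t^{-3})$, the estimates \eqref{m2} and \eqref{m3} become
\[
t\vec\alpha'=2\vec\alpha-\vec\beta+o(1)=o(1),\qquad b_k'=-t^{-4}\big(G_k(\vec\alpha)+o(1)\big).
\]
The first relation shows that $\vec\alpha(st)-\vec\alpha(t)\to0$ for each fixed $s\geq1$. Integrating the second over $[t,\infty)$ and using dominated convergence, we obtain
\[
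\beta_k(t)=\int_1^\infty G_k(\vec\alpha(st))\frac{\mathrm ds}{s^4}+o(1)=\frac13G_k(\vec\alpha(t))+o(1).
\]
So every limit point of $(\vec\alpha,\vec\beta)$ lies in $\Eq$. The limit points of a bounded continuous curve form a nonempty, compact, connected set, and the distance from the curve to this set tends to zero. Hence $\Eq$ is not empty, and the curve approaches the connected component of $\Eq$ which contains this set.
\end{proof}

\appendix
\section{Convergence to a single equilibrium}\label{app}
Here we use one more tool, the gradient inequality of {\L}ojasiewicz \cite{Lo}: if $P$ is real-analytic near $\theta_*$, there is $\rho\in[\frac12,1)$ such that $|P-P(\theta_*)|^\rho\lesssim|\nabla P|$ near $\theta_*$. We add a small cross term to $S$, as Haraux and Jendoubi \cite{HJ} did for the energy of damped gradient systems. For a use of the inequality at total collisions, see \cite{MM}.

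\begin{proposition}
In Theorem~\ref{main}, $(t^2\vec\lambda,t^3\vec b)$ converges to a point of $\Eq$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:ord}, it suffices to show that $\theta:=\vec\lambda/\lambda$ converges. It stays in a compact subset of the positive part of the unit sphere, on which
\[
P(\theta):=\frac23\kappa\sum_{j<k}|z_j-z_k|^{-3}(\theta_j\theta_k)^{\frac32}
\]
is real-analytic. Let $\nabla P$ denote the gradient on the sphere, evaluated at $\theta(t)$. Put $\omega:=\lambda^{-3/2}b^\perp$ and $e:=t^3D^{1/2}$. By \eqref{D} and Step 3 above,
\[
t^3\|\vec g\|+|\omega|+t^{-\frac12}\lesssim e\to0.
\]
Projecting \eqref{m2} and \eqref{m3} orthogonally to $\theta$, and using $x_k-z_k=o(t^{-2})$, we get
\[
|t\theta'|\lesssim e,\qquad t\omega'=-t\lambda^{\frac12}\nabla P+O(e).
\]
Since $t\lambda^{1/2}\sim1$, this gives $t(\omega\cdot\nabla P)'\leq-c|\nabla P|^2+Ce^2$. In view of \eqref{mono}, for a small fixed $\eta>0$ the function
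\[
\mathcal L:=S-S_\infty+\frac{C^*}t+\eta\,\omega\cdot\nabla P\qquad\text{satisfies}\qquad-t\mathcal L'\gtrsim(e+|\nabla P|)^2.
\]
As $\mathcal L\to0$, we have $\mathcal L>0$.

The definition of $D$ gives $S^2=4VI^{-3/2}+O(e^2)=c_1P(\theta)+O(e^2)$, where $c_1:=4m(2/m)^{3/2}$. Hence $P(\theta)\to P_\infty:=S_\infty^2/c_1$, and
\[
\mathcal L\lesssim|P(\theta)-P_\infty|+(e+|\nabla P|)^2.
\]
The limit points of $\theta$ form a compact set on which $P=P_\infty$. Cover it by finitely many neighborhoods on which the gradient inequality holds, and let $\rho$ be the largest of the exponents. Then $\mathcal L^\rho\lesssim e+|\nabla P|$ for large $t$, and so
\[
-t\big(\mathcal L^{1-\rho}\big)'\gtrsim e+|\nabla P|\gtrsim|t\theta'|.
\]
Thus $\theta'$ is integrable at infinity, and $\theta$ converges.
\end{proof}

\end{document}
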